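# The growth of modules over a planar algebra beyond finite depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones conjectured that the dimension series of an irreducible Hilbert module over a planar algebra of modulus $\delta$ has radius of convergence at least $\delta^{-2}$. Ghosh proved this in finite depth. We remove the finite depth hypothesis for all indices up to $21/4$, and, at every index, for almost every constituent of the regular module. We also show that the conjecture is false in general: one irreducible amenable subfactor planar algebra of index $8$ has locally finite irreducible modules of arbitrarily fast growth.

## 1. Introduction

Throughout, $P$ is a (spherical) subfactor planar algebra of modulus $\delta$ and index $\delta^2$. A *module* is an affine $*$-representation on Hilbert spaces $V_{n,\pm}$ in the sense of [G2]. We write $V_n=V_{n,+}$ and $P_n=P_{n,+}$.

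A nonzero module is *irreducible* if it has no proper nonzero closed submodule. A module is *locally finite* if every $V_n$ is finite dimensional, and *annular* if the rotation by $2\pi$ acts trivially. Jones's Hilbert $P$-modules [J2] are the locally finite annular modules. For locally finite $V$, let $R(V)$ be the radius of convergence of $\sum_n (\dim V_n)z^n$.

### Previous results

Jones [J2, §3] conjectured that $R(V)\ge\delta^{-2}$ for every irreducible Hilbert $P$-module. The question is posed for affine modules in [G2, §5]. It was answered positively for Temperley–Lieb planar algebras [J2] (see also [JR]) and for group planar algebras [G1]. The main theorem of Ghosh [G2, §6] states:

> If $P$ has finite depth, every irreducible module is locally finite and has $R(V)\ge\delta^{-2}$. There are finitely many irreducible modules of each weight.

The last clause already fails for Temperley–Lieb planar algebras of infinite depth, so we are concerned with the first two.

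Das, Ghosh and Gupta [DGG] later identified the locally finite modules of finite $P$-support with objects of the Drinfeld center. This gives $\dim V_n=O(\delta^{2n})$ for those modules, which include all irreducible modules in finite depth. Modules have also been described for several infinite depth families [AV, BDGR, GJ, GJR, NY]. To my knowledge, Jones's conjecture has remained open.

### New results

**Theorem A.** *There is an amenable subfactor planar algebra $P$ of index $8$, with $\dim P_1=1$, that has the following properties.*

1. *For every function $f:\mathbb N\to\mathbb N$, there is an irreducible, locally finite, annular module $V$ with $\dim V_0=1$ and $\dim V_n\ge f(n)$ for all $n\geq2$.*
2. *The radii $R(V)$ of the irreducible, locally finite, annular modules form exactly the interval $[0,1/8]$.*
3. *There is an irreducible annular module with $\dim V_0=1$, $\dim V_1=2$ and $\dim V_2=\infty$.*

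Thus Jones's conjecture is false in both its annular and its affine form. It also fails at every index $\ge32$ (Corollary 4.4). The next two theorems extend Ghosh's theorem to infinite depth.

**Theorem B.** *If $P$ has index at most $21/4$, then every irreducible module is locally finite and satisfies $\dim V_n=O(\delta^{2n})$. The same estimate holds, at any index, for every locally finite irreducible module over a free product of two finite depth planar algebras.*

The affine category has a canonical trace, and hence a regular module. Decompose the von Neumann algebra of this module into factors $M_\omega$, and let $D_\omega(n)$ be the Murray–von Neumann dimension of the degree $n$ projection in $M_\omega$ (see §6). If $M_\omega$ has type I, it determines an irreducible module $V^\omega$, and $D_\omega(n)$ is proportional to $\dim V^\omega_n$.

**Theorem C.** *Let $P$ be any subfactor planar algebra. For almost every $\omega$, all $D_\omega(n)$ are finite and $D_\omega(n)=O(n^2\delta^{2n})$. In particular, almost every $V^\omega$ is locally finite with $R(V^\omega)\ge\delta^{-2}$. Every irreducible submodule $V$ of the regular module is locally finite with $\dim V_n=O(\delta^{2n})$.*

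In finite depth, every irreducible module embeds in the regular module. So Theorem C contains Ghosh's local finiteness and radius statements, and Theorem A shows that they cannot be extended to all irreducible modules.

By Theorems A and B, the infimum of the indices at which the conjecture fails lies in $[21/4,8]$. I do not determine its exact value.

## 2. Preliminaries

Let $\mathcal C$ be the even bimodule category of $P$, with dimension function $d$. It has a generating object $\rho$ with $d(\rho)=\delta^2$ and $\dim P_n=\dim\operatorname{Hom}(1,\rho^n)$.

The *tube category* $\mathcal T$ of a rigid C\*-tensor category has the same objects, and its morphisms from $X$ to $Y$ are
$$\mathcal T(X,Y)=\bigoplus_{W\text{ simple}}\operatorname{Hom}(WX,YW).$$
A representation of $\mathcal T$ is a linear $*$-functor $H$ to Hilbert spaces. Put $h(X)=\dim H(X)\in[0,\infty]$. We use the following standard facts; see [GJ, §§3–4].

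* **(T1)** Modules over $P$ are equivalent to representations of the tube category of $\mathcal C$, via $V_n=H(\rho^n)$.
* **(T2)** The function $h$ is additive. Rotation is a unitary in $\mathcal T(XY,YX)$, so $h(XY)=h(YX)$. The algebra $\mathcal T(1,1)$ is the fusion algebra.
* **(T3)** If $H$ is irreducible and $H(X)\neq0$, then $\mathcal T(X,X)$ acts irreducibly on $H(X)$, and $\mathcal T(X,Y)H(X)$ spans a dense subspace of $H(Y)$. In particular, $h(X)\le1$ if $\mathcal T(X,X)$ is commutative.

Since $\rho^n=\rho^{n-k}\rho^k$ contains $\dim P_{n-k}$ copies of $\rho^k$, every module satisfies
$$\dim V_n\ge \dim P_{n-k}\cdot\dim V_k\qquad(n\ge k).\tag{2.1}$$

## 3. Modules from group representations

The planar algebra in this section is the fixed point algebra of a graph planar algebra [J1, Bu, AV, Br]. The connection between representations of the group and of the tube algebra is due to Arano and Vaes [AV]. We give a direct proof of what we need.

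Let $G$ be a group generated by subgroups $K_+$ and $K_-$. Suppose that $K=K_+\cap K_-$ has finite index $p$ in $K_+$ and finite index $q$ in $K_-$.

The coset graph has even vertices $G/K_+$, odd vertices $G/K_-$, and edges $G/K$, where $gK$ joins $gK_+$ to $gK_-$. It is connected and has no multiple edges. Even vertices have degree $p$ and odd vertices have degree $q$.

Let $\Lambda_{n,\varepsilon}$ be the set of closed walks of length $2n$ starting in $G/K_\varepsilon$. It has at most $(pq)^n$ orbits under $G$. The stabilizer $G_\ell$ of a walk $\ell$ is commensurable with $K$.

Let $P_{n,\varepsilon}$ be the space of $G$-invariant functions $\Lambda_{n,\varepsilon}\to\mathbb C$. For a unitary representation $(\pi,\mathcal H)$ of $G$, put
$$V^\pi_{n,\varepsilon}=\{f:\Lambda_{n,\varepsilon}\to\mathcal H\mid f(g\ell)=\pi(g)f(\ell)\}\;\cong\bigoplus_{[\ell]\in G\backslash\Lambda_{n,\varepsilon}}\mathcal H^{G_\ell}.\tag{3.1}$$

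**Proposition 3.1.** *$P$ is a subfactor planar algebra of index $pq$ with $\dim P_1=1$, and $V^\pi$ is an annular module. If $\pi$ is irreducible and $V^\pi\ne0$, then $V^\pi$ is irreducible.*

*Proof.* **The action of tangles.** Put $\mu_+=\sqrt p$, $\mu_-=\sqrt q$ and $\delta=\mu_+\mu_-$.

A *state* $s$ of a tangle $T$ assigns a vertex in $G/K_\varepsilon$ to each region of sign $\varepsilon$, so that the two sides of each string receive adjacent vertices. Reading around the $i$-th disc gives a closed walk $\partial_is$, where $i=0$ denotes the outer disc. Define
$$Z_T(f_1,\dots,f_k)(\ell)=c(T)\sum_{s:\ \partial_0s=\ell}\ \prod_{i=1}^kf_i(\partial_is),\qquad c(T)=\prod_{R}\mu_{\operatorname{sign}R}^{\,\chi(R)-e(R)}.$$
Here $R$ runs over the regions, $\chi$ is the Euler characteristic, and $e(R)$ counts the arcs between marked points of the outer circle that border $R$. We set $e(R)=0$ if there are no such marked points. The sum is finite because the graph is locally finite.

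By additivity of the Euler characteristic, $c$ is multiplicative under gluing. It equals $1$ on identity tangles. States of a glued tangle are pairs of states that agree on the common circle. Hence these formulas make $P$ a planar algebra.

A closed string bounding an empty disc contributes $p\mu_-/\mu_+=\delta$ or $q\mu_+/\mu_-=\delta$. The involution is $f^*(\ell)=\overline{f(\ell^{-1})}$, where $\ell^{-1}$ is the reversed walk. The trace of $f^*f$ is a positive multiple of $\sum|f(\ell)|^2$, summed over the walks based at one vertex, so it is positive definite. Transitivity on edges gives $\dim P_{0,\pm}=\dim P_{1,\pm}=1$. Since both loop values are $\delta$, this also gives sphericality.

The same formula, with one input taking values in $\mathcal H$, defines the action of $P$-labelled annular tangles on $V^\pi$. The action is unchanged when the inner disc is rotated by $2\pi$. A labelled annular tangle $A$ from $(n,\varepsilon)$ to $(m,\eta)$ acts by
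$$(Af)(\ell')=\sum_\ell k_A(\ell',\ell)f(\ell),$$
where $k_A$ is a $G$-invariant scalar kernel with finitely many nonzero entries in each row and column. In particular, $A$ acts boundedly between the finite direct sums (3.1).

**The inner product.** For a subgroup $L$ commensurable with $K$, put
$$\operatorname{vol}L=[L:L\cap K]/[K:L\cap K].$$
The ratio $\operatorname{vol}(gLg^{-1})/\operatorname{vol}L$ is independent of $L$ and is a homomorphism in $g$. Taking $L=K_\pm$ shows that it is trivial on $K_\pm$, and hence on $G$. We may therefore define
$$\langle f,f'\rangle=\delta^n\sum_{[\ell]\in G\backslash\Lambda_{n,\varepsilon}}\frac{\langle f(\ell),f'(\ell)\rangle}{\operatorname{vol}G_\ell}.$$
Summing over $G$-orbits of pairs, we obtain
$$\langle Af,f'\rangle=\delta^m\sum_{[\ell',\ell]}\frac{k_A(\ell',\ell)\langle f(\ell),f'(\ell')\rangle}{\operatorname{vol}(G_{\ell'}\cap G_\ell)}.$$
The tangles $A$ and $A^*$ have homeomorphic regions. Their outer circles have $m$ and $n$ arcs of each sign, respectively. Thus $\delta^mc(A)=\delta^nc(A^*)$, and so
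$$\delta^mk_A(\ell',\ell)=\delta^n\,\overline{k_{A^*}(\ell,\ell')}.$$
It follows that $\langle Af,f'\rangle=\langle f,A^*f'\rangle$.

**Irreducibility.** Fix closed walks $\ell'$ and $\ell$, and a walk $\gamma$ of length $r\geq1$ from the base point of $\ell'$ to that of $\ell$. Consider the annular tangle with one box that is joined to all inner and outer boundary points and has $r$ further strings running around the annulus. This is the tangle $\Psi^r$ of [G2].

Its states are the triples of walks of the same shape as $(\ell',\gamma,\ell)$. Label the box by the indicator function of the $G$-orbit of the closed walk $\ell'\gamma\ell^{-1}\gamma^{-1}$. The resulting tangle $A$ has as its kernel a positive multiple of the indicator function of $G\cdot(\ell',\ell)$.

Hence $Af$ is supported on $G\ell'$, and $(Af)(\ell')$ is a positive multiple of
$$\sum_{g\in G_{\ell'}/(G_{\ell'}\cap G_\ell)}\pi(g)f(\ell)=[G_{\ell'}:G_{\ell'}\cap G_\ell]\,E_{\ell'}f(\ell),$$
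where $E_{\ell'}$ is the orthogonal projection onto $\mathcal H^{G_{\ell'}}$.

Now let a closed submodule contain some $f$ with $f(\ell)=\xi\ne0$. Apply the preceding construction with $g\ell$ in place of $\ell$. For all $g$ and $\ell'$, the submodule then contains the vector $E_{\ell'}\pi(g)\xi$ of the summand $\mathcal H^{G_{\ell'}}$. If $\pi$ is irreducible, these vectors span a dense subspace of that summand. So the submodule is all of $V^\pi$. ∎

## 4. Proof of Theorem A

### 4.1. The group

Let $\widetilde N$ be the group with generators $a_i,b_i$ $(i\in\mathbb Z)$ and relations
$$a_i^2=b_i^2=[a_i,a_j]=[b_i,b_j]=1\quad\text{for all }i,j,\qquad [a_i,b_j]=1\quad\text{for }i\ge j.$$
The infinite dihedral group $D=\langle t,y\rangle$ acts on $\widetilde N$ by
$$t:a_i\mapsto a_{i+1},\quad b_i\mapsto b_{i+1},\qquad\qquad y:a_i\leftrightarrow b_{-i}.$$
The involution $x=ty$ exchanges $a_i$ and $b_{1-i}$.

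Call $\kappa:\mathbb N_0\to\mathbb N_0$ a *profile* if
$$\kappa(0)=0,\qquad 1\le\kappa(2j-1)=\kappa(2j)\le j\quad(j\ge1).$$
For a profile $\kappa$, define operators on $\ell^2(\mathbb N_0)$ as follows, where $(s\ \ s')$ denotes the transposition of the basis vectors $e_s$ and $e_{s'}$:
$$\sigma_\kappa(a_i)e_s=\begin{cases}-e_s&\text{if }\kappa(s)=i,\\ e_s&\text{otherwise}\end{cases}\quad(i\ge0),\qquad \sigma_\kappa(a_{-j})=(2j-1\ \ 2j)\quad(j\ge1),$$
$$\sigma_\kappa(b_j)=1\quad(j\le0),\qquad\sigma_\kappa(b_1)=-1,\qquad\sigma_\kappa(b_{j+1})=(2j-2\ \ 2j-1)\quad(j\ge1).$$

These involutions define a representation of $\widetilde N$:

* The images of the $a$'s commute because $\kappa(2j-1)=\kappa(2j)$.
* The images of the $b$'s are scalars or disjoint transpositions.
* If $i\ge j+1\ge2$, then $\sigma_\kappa(a_i)$ is diagonal and fixes $e_{2j-2}$ and $e_{2j-1}$. So it commutes with $\sigma_\kappa(b_{j+1})$.

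The representation $\sigma_\kappa$ is irreducible. Indeed, $\frac12(1-\sigma_\kappa(a_0))$ is the projection onto $\mathbb Ce_0$, and the image contains every transposition $(s\ \ s+1)$.

Let $\alpha_i$ be the character of $\widetilde N$ that sends $a_i$ to $-1$ and all other generators to $1$. Define $\beta_i$ in the same way using $b_i$. Let $\Sigma$ be the $D$-invariant family consisting of all $\alpha_i$, all $\beta_i$, and all $\sigma_\kappa\circ\theta$ with $\theta\in D$. Define
$$N=\widetilde N\Big/\bigcap_{\sigma\in\Sigma}\ker\sigma,\qquad G=N\rtimes D.$$

**Lemma 4.1.** *Any finitely many of the $a_i,b_i$ generate a finite subgroup of $N$.*

*Proof.* Let $F$ be generated by $r$ of them. In each member of $\Sigma$, each generator acts by a signed permutation matrix whose underlying permutation moves at most two points. The underlying permutation action of $F$ is therefore given by a homomorphism $F\to S_{2r}$.

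There are only finitely many such homomorphisms. The intersection $F_0$ of their kernels has finite index in $F$, so it is finitely generated. It acts by diagonal sign matrices in every member of $\Sigma$, so it is an elementary abelian $2$-group. Hence $F_0$ and $F$ are finite. ∎

For $i\ge j$, consider the abelian subgroup
$$L(i,j)=\langle a_k\ (k\ge i),\ b_k\ (k\le j)\rangle\subset N.$$
We have $t(L(i,j))=L(i+1,j+1)$ and $y(L(i,j))=L(-j,-i)$. Put
$$K_+=L(1,0)\rtimes\langle x\rangle,\qquad K_-=L(0,0)\rtimes\langle y\rangle,\qquad K=K_+\cap K_-=L(1,0).$$
The character $\alpha_0$ shows that $a_0\notin K$. Thus $[K_+:K]=2$ and $[K_-:K]=4$. The subgroups $K_\pm$ generate $G$, since $x$, $y$ and $a_0$ do.

Let $P$ be the planar algebra of index $8$ given by Proposition 3.1. It does not depend on any choice of profile.

### 4.2. Closed walks

Put $o_\tau=t^\tau K_+$ and $o'_\tau=t^\tau K_-$. Their stabilizers in $N$ are $L(\tau+1,\tau)$ and $L(\tau,\tau)$, respectively. Every even vertex has the form $go_\tau$ with $g\in N$ and a unique $\tau\in\mathbb Z$, which we call its *height*.

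The coset representatives $\{1,x\}$ for $K_+/K$ and $\{1,a_0,y,b_0y\}$ for $K_-/K$ give the neighbours of each vertex:
$$o_\tau\sim o'_\tau,\ o'_{\tau+1};\qquad\qquad o'_\tau\sim o_\tau,\ a_\tau o_\tau,\ o_{\tau-1},\ b_\tau o_{\tau-1}.\tag{4.1}$$

The *width* of a closed walk is the difference between the largest and smallest heights of its even vertices. It is $G$-invariant. For $n\ge1$, let $\nu(n,w)$ be the number of $G$-orbits in $\Lambda_{n,+}$ of width $w$. By (4.1),
$$\nu(n,w)>0\iff0\le w\le n/2,\qquad\text{and}\qquad\sum_w\nu(n,w)=\dim P_n\le8^n.\tag{4.2}$$

**Lemma 4.2.** *Let $\ell$ be a closed walk of positive length based at $o_0$, whose even vertices have least height $-u$ and greatest height $v$. Then $G_\ell=L(v+1,-u)$ and $[K_+:G_\ell]=2^{u+v+1}$.*

*Proof.* By (4.1), every vertex of $\ell$ is either $go_\tau$ with $-u\le\tau\le v$, or $go'_\tau$ with $-u\le\tau\le v+1$, where
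$$g\in\langle a_i,b_i:-u\le i\le v+1\rangle.\tag{4.3}$$
The group $L(v+1,-u)$ fixes these $o_\tau$ and $o'_\tau$. By the defining relations, it commutes with the group in (4.3). So it fixes $\ell$.

Conversely, both edges at $o_0$ have stabilizer $K$, so $G_\ell\subset K$. Every $k\in K$ can be written as
$$k=\prod_{1\le i\le v}a_i^{\epsilon_i}\prod_{-u<j\le0}b_j^{\eta_j}\cdot k',\qquad k'\in L(v+1,-u),\quad\epsilon_i,\eta_j\in\{0,1\}.$$
The exponents are unique, because $\alpha_i(k)=(-1)^{\epsilon_i}$ and $\beta_j(k)=(-1)^{\eta_j}$.

If $k$ fixes a vertex of height $v$, then $k$ lies in an $N$-conjugate of $L(v+1,v)$. Hence $\alpha_i(k)=1$ for all $i\le v$. Similarly, if $k$ fixes a vertex of height $-u$, then $\beta_j(k)=1$ for all $j>-u$. Both assertions follow. ∎

**Lemma 4.3.** *We have $\limsup_n(\dim P_n)^{1/n}=8$. Consequently $P$ is amenable.*

*Proof.* Fix $r\ge1$, and call a walk from $o_0$ *confined* if its even vertices have heights in $[-r,r]$. As in (4.3), Lemma 4.1 shows that all confined walks lie in one finite set $\mathcal S_r$ of vertices.

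Of the eight two-step moves from an even vertex, four preserve the height, two raise it by one, and two lower it by one. On $[-r,r]$, the corresponding matrix has the positive eigenvector $\tau\mapsto\cos\frac{\pi\tau}{2r+2}$, with eigenvalue
$$\zeta_r=4+4\cos\frac{\pi}{2r+2}.$$
This eigenvector attains its maximum at $0$. So there are at least $\zeta_r^n$ confined walks of length $2n$.

Join pairs of such walks that have the same endpoint. By Cauchy–Schwarz, this gives at least $\zeta_r^{2n}/|\mathcal S_r|$ confined closed walks of length $4n$. By Lemma 4.2, each has a $K_+$-orbit of size at most $2^{2r+1}$. Therefore
$$\dim P_{2n}\ge 2^{-2r-1}|\mathcal S_r|^{-1}\zeta_r^{2n}.$$
Since $\zeta_r\to8$, this and (4.2) prove the first assertion.

That limit superior is the squared norm of the principal graph. Its equality with the index is Popa's amenability condition [Po]. ∎

Amenability also follows from [Br, Theorem A], since $G$ is amenable.

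### 4.3. The modules

Fix a profile $\kappa$. Write $\sigma=\sigma_\kappa$, and let $(\pi,\mathcal H)$ be the representation of $G$ induced from $\sigma$. Then
$$\pi|_N=\bigoplus_{\theta\in D}\sigma\circ\theta,$$
and $D$ permutes the summands freely and transitively.

We first compute the fixed vectors of $L(i,j)$ in $\sigma$.

* If $j\ge1$, there are no nonzero fixed vectors, since $\sigma(b_1)=-1$.
* If $i\le0$, there are none either, since every $e_s$ is negated by one of the diagonal operators $\sigma(a_k)$, $k\ge0$.
* If $j\le0<i$, the fixed space is $\ell^2\{s:\kappa(s)<i\}$.

In particular, $\sigma\circ\theta$ has a nonzero $K$-fixed vector exactly when $\theta\in\{1,x\}$, and the fixed space is then one dimensional. Moreover $\sigma\circ x\not\cong\sigma$, because $\sigma(x(a_0))=\sigma(b_1)=-1$ whereas $\sigma(a_0)\neq-1$.

Thus the irreducible representations $\sigma\circ\theta$ are pairwise inequivalent. An operator commuting with $\pi(G)$ is therefore scalar on each summand, and the scalars agree by transitivity. So $\pi$ is irreducible.

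Let $V=V^\pi$. The space $\mathcal H^K$ is the sum of two lines exchanged by $x$, so
$$\dim V_0=\dim\mathcal H^{K_+}=1.$$
By Proposition 3.1, $V$ is an irreducible annular module.

As $\theta$ runs through $D$, the groups $\theta(L(i,j))$ run twice through the groups $L(i+\tau,j+\tau)$, $\tau\in\mathbb Z$. For $i-j=w+1$, the list above therefore gives $\dim\mathcal H^{L(i,j)}=2M(w)$, where
$$M(w)=\sum_{k=0}^w\#\{s:\kappa(s)\le k\}.$$
Combining this with (3.1) and Lemma 4.2 yields the exact formula
$$\boxed{\ \dim V_n=2\sum_{0\le w\le n/2}\nu(n,w)\,M(w)\qquad(n\ge1).\ }\tag{4.4}$$

Given any positive integers $m_1,m_2,\dots$, let $\kappa$ be the nondecreasing function that takes the value $0$ once and each value $k\ge1$ exactly $2m_k$ times. This is a profile, and
$$M(w)=w+1+2\sum_{k=1}^w(w+1-k)\,m_k.$$
By (4.4), the corresponding module is locally finite.

**Proof of (1).** For $n\ge2$, equations (4.2) and (4.4) give $\dim V_n\ge m_{\lfloor n/2\rfloor}$. Take $m_k=\max\{1,f(2k),f(2k+1)\}$.

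**Proof of (2).** By (2.1) and Lemma 4.3, every nonzero locally finite module has $R(V)\le1/8$. The value $0$ occurs by (1).

For $\lambda\ge1$, take $m_k=\lceil\lambda^k\rceil$. Then $\lambda^w\le M(w)\le2(w+1)^2\lambda^w$, so (4.4) gives $R(V)=1/\Gamma(\lambda)$, where
$$\Gamma(\lambda)=\limsup_n\Big(\sum_w\nu(n,w)\lambda^w\Big)^{1/n}.$$
Lemma 4.3 says that $\Gamma(1)=8$. For $1\le\lambda\le\lambda'$, (4.2) gives
$$\lambda^{1/2}\le\Gamma(\lambda)\le\Gamma(\lambda')\le(\lambda'/\lambda)^{1/2}\,\Gamma(\lambda).$$
Thus $\Gamma$ is continuous and unbounded, and it takes every value in $[8,\infty)$.

**Proof of (3).** Take the profile with $\kappa(s)=1$ for all $s\ge1$. Then $M(0)=1$ and $M(1)=\infty$, and (4.4) gives the stated dimensions. This completes the proof of Theorem A. ∎

**Corollary 4.4.** *For every $I\in\{32\cos^2(\pi/k):k\ge3\}\cup[32,\infty)$, some irreducible subfactor planar algebra of index $I$ satisfies Theorem A(1).*

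*Proof.* Let $Q$ be the Temperley–Lieb subfactor planar algebra of index $I/8$, regarded also as its own irreducible trivial module. For $V$ as in Theorem A(1), $V\otimes Q$ is a locally finite annular module over $P\otimes Q$ with the required dimensions. It remains to prove irreducibility.

Let $n\ge1$. Every affine endomorphism $a$ of $(n,+)$ over $P$ is some $\Psi^r$ labelled by an element $z$ of $P$ [G2, §5]. By wiggling a string around the annulus, the identity over $Q$ is the same $\Psi^r$ labelled by an element $z'$ of $Q$. The label $z\otimes z'$ then acts as $a\otimes1$. The same argument applies to the second factor.

So each $V_n\otimes Q_n$ with $n\geq 1$ is irreducible. A nonzero submodule is nonzero in all large degrees. Hence a submodule and its orthogonal complement cannot both be nonzero. ∎

## 5. Proof of Theorem B

Call a representation $H$ of a tube category *dominated* if there is a constant $C<\infty$ with $h(X)\le C\,d(X)$ for all objects $X$. It suffices to check this on simple objects. By (T1), domination gives local finiteness and $\dim V_n\le C\delta^{2n}$.

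**Morita equivalence.** Suppose that $\mathcal C$ and $\mathcal D$ are the two diagonal corners of a Morita context, that is, of a connected rigid C\*-2-category. Their tube algebras are full corners of the tube algebra of the 2-category [NY]. An irreducible representation $H$ for $\mathcal C$ therefore extends to the 2-category, and the extension restricts to an irreducible representation for $\mathcal D$.

Let $A$ be a nonzero 1-morphism with $A\bar A\in\mathcal C$ and $\bar AA\in\mathcal D$. For $X\in\mathcal C$, rotation gives
$$h(X)\le h(A\bar AX)=h(\bar AXA),\qquad h(1_{\mathcal D})\le h(\bar AA)=h(A\bar A).\tag{5.1}$$
Since $d(\bar AXA)=d(A)^2d(X)$, domination on $\mathcal D$ implies domination on $\mathcal C$.

**Free products.** The simple objects of a free product $\mathcal D_1*\mathcal D_2$ are the reduced words, whose letters are nontrivial simple objects taken alternately from the two factors. Steps 1 and 2 below are in substance part of the analysis of Ghosh, Jones and Reddy [GJR]. We include their proofs.

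**Proposition 5.1.** *Let $\mathcal D_1,\mathcal D_2$ be unitary fusion categories, and let $H$ be an irreducible representation of the tube category of $\mathcal D_1*\mathcal D_2$. If $h(1)<\infty$, then $H$ is dominated. The hypothesis $h(1)<\infty$ is automatic if each $\mathcal D_i$ has exactly two simple objects.*

*Proof.* **Step 1: words of positive even length.** Let $Y$ be such a word, and let $U$ be the shortest word of which $Y$ is a power. The words $Y$ and $\bar Y$ begin in different factors. So for each reduced word $W$, at least one of $WY$ and $W\bar Y$ is reduced.

Suppose that $\operatorname{Hom}(WY,YW)\ne0$. If $WY$ is reduced, comparison of lengths shows that $YW$ is reduced and equal to $WY$. Commuting words are powers of a common word, so $W=U^k$ for some $k\ge0$. If $W\bar Y$ is reduced, apply the same argument to
$$\operatorname{Hom}(WY,YW)\cong\operatorname{Hom}(\bar YW,W\bar Y)$$
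to get $W=\bar U^k$. In either case the Hom space is one dimensional.

Thus $\mathcal T(Y,Y)$ is spanned by the integer powers of the unitary rotation by $U$. It is commutative, so $h(Y)\le1$ by (T3).

**Step 2: single letters.** Let $X\ne1$ be simple in $\mathcal D_1$, and let $X'\in\{1,X\}$. Write $\mathcal T_1$ for the tube category of $\mathcal D_1$. Its morphism spaces are finite dimensional.

A reduced word $W\notin\mathcal D_1$ has the form $W_1UW_2$. Here $W_1,W_2$ are simple objects of $\mathcal D_1$, possibly trivial, and $U$ begins and ends in $\mathcal D_2$. As $B,B'$ range over the simple objects of $\mathcal D_1$, the objects $BUB'$ are simple and pairwise nonisomorphic. Hence
$$\operatorname{Hom}(WX',XW)=\operatorname{Hom}(W_1,XW_1)\otimes1_U\otimes\operatorname{Hom}(W_2X',W_2).$$
It follows that
$$\mathcal T(X',X)=\mathcal T_1(X',X)+\operatorname{span}\,\mathcal T_1(1,X)\,\mathcal T(1,1)\,\mathcal T_1(X',1).$$

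If $H(1)\ne0$, take $X'=1$. By (T3), $H(X)$ is spanned by $\mathcal T_1(1,X)H(1)$, so it is finite dimensional. If $H(1)=0$, take $X'=X$. Then $\mathcal T(X,X)$ acts through the finite dimensional algebra $\mathcal T_1(X,X)$, and again $h(X)<\infty$. The same argument applies to letters from $\mathcal D_2$.

**Step 3: all words.** Choose $C\ge1$ bounding $h$ on the finitely many words of length at most one. We prove $h(X)\le Cd(X)$ by induction on the length of the reduced word $X$. Step 1 handles positive even lengths.

If $X$ has odd length at least three, write $X=BX'$, where $B$ is its first letter. The last letter of $X'$ lies in the same factor as $B$, so $X'B$ is a direct sum of words shorter than $X$. By (T2) and induction,
$$h(X)=h(X'B)\le Cd(X'B)=Cd(X).$$

Finally, suppose that each $\mathcal D_i$ has two simple objects. Then the fusion algebra $\mathcal T(1,1)$ is generated, as a unital algebra, by two projections. An irreducible pair of projections acts on a space of dimension at most two, so $h(1)\le2$. ∎

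**Proof of Theorem B.** Let $P$ be a free product of two finite depth planar algebras. Its even category is Morita equivalent to the bimodule category over the intermediate factor. That category is the free product of the corresponding even categories of the two factors [BJ, IMP, GJR]. If $V$ is irreducible and locally finite, then $h(1_{\mathcal D})<\infty$ by (5.1). Proposition 5.1 and (5.1) now prove the second assertion of the theorem.

For the first assertion, we use the classification of standard invariants of index at most $21/4$. See [Po] for index at most $4$, [JMS] up to $5$, and [AMP] up to $21/4$. It implies that a spherical subfactor planar algebra in this range falls into one of the following four cases. The reducible $A_\infty^{(1)}$ invariants of index greater than $4$ are not extremal, so they do not occur.

1. *Finite depth.* There are finitely many simple objects, and each $\mathcal T(X,X)$ is finite dimensional. So every irreducible $H$ is dominated.
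2. *Temperley–Lieb with $\delta\ge2$.* The algebra $\mathcal T(X,X)$ is commutative for every simple $X$ [GJ, Theorem 1.1]. Hence $h(X)\le1\le d(X)$.
3. *$A_\infty^{(1)}$ at index $4$.* The simple objects of $\mathcal C$ are invertible and form the group $\mathbb Z$. For simple $X$, the algebra $\mathcal T(X,X)$ is spanned by the powers of one unitary. Again $h(X)\le1$.
4. *The free products $A_3*A_3$ (which is $D_\infty$, at index $4$), and $A_3*A_4$ and its dual (at index $3+\sqrt5$).* The even categories of $A_3$ and $A_4$ each have two simple objects. So Proposition 5.1 and (5.1) apply to every irreducible $H$.

In every case, all irreducible representations are dominated. ∎

## 6. Proof of Theorem C

Let $\mathcal A$ be the $*$-algebra obtained by summing the affine morphism spaces between the objects $(n,+)$, $n\geq 0$. Let $1_n$ be the identity of $(n,+)$. Modules over $P$ are the same as nondegenerate $*$-representations of $\mathcal A$.

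The algebra $\mathcal A$ has countable dimension and carries a faithful positive trace $\Omega$ with $\Omega(1_n)=\delta^{2n}$ [DGG, §3; GJ, §3]. Left multiplication on $L^2(\mathcal A,\Omega)$ is bounded [GJ, Lemma 4.4]. This is the *regular module*.

Thus $\mathcal A$ is a Hilbert algebra, and $\Omega$ extends to a faithful normal semifinite trace on the von Neumann algebra $M$ that it generates. Reduction theory [Di] gives
$$(M,\Omega)=\int^\oplus(M_\omega,\Omega_\omega)\,d\omega,$$
where each $M_\omega$ is a factor with a faithful normal semifinite trace $\Omega_\omega$. Outside a null set, $a\mapsto a(\omega)$ is a nondegenerate $*$-representation of $\mathcal A$ that generates $M_\omega$.

Define $D_\omega(n)=\Omega_\omega(1_n(\omega))$. Then $\int D_\omega(n)\,d\omega=\delta^{2n}$, and therefore
$$\int\sum_{n\ge0}\frac{D_\omega(n)}{(n+1)^2\delta^{2n}}\,d\omega=\sum_{n\ge0}\frac1{(n+1)^2}<\infty.$$
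The integrand is finite almost everywhere, which proves the first assertion.

If $M_\omega\cong B(\mathcal H_\omega)$, the spaces $V_n^\omega=1_n(\omega)\mathcal H_\omega$ form an irreducible module. We have $\Omega_\omega=c_\omega\operatorname{Tr}$ with $0<c_\omega<\infty$. Hence $D_\omega(n)=c_\omega\dim V_n^\omega$, which proves the second assertion.

Finally, let $V$ be an irreducible submodule of the regular module, with central support $z\in M$. Then $Mz\cong B(\bigoplus_nV_n)$, and $\Omega$ restricts to $c\operatorname{Tr}$ on $Mz$ for some $0<c<\infty$. So
$$c\dim V_n=\Omega(z1_n)\le\delta^{2n}.\qquad∎$$

In finite depth, each $1_k\mathcal A1_k$ is a finite dimensional C\*-algebra. Every irreducible module is then isomorphic to the closure of $\mathcal Ae$ in $L^2(\mathcal A,\Omega)$, for a minimal projection $e$ in some $1_k\mathcal A1_k$. The last assertion of Theorem C therefore recovers Ghosh's bound.
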